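\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Tr}{{\rm Tr}}

\title[Partition functions and the Riemann hypothesis]
{Partition functions over function fields and counterexamples to
Goss's Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

One of the reasons for studying the quantum statistical mechanical
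system of Bost and Connes \cite{BC} is that its partition function is
the Riemann zeta function. In the same way, the system of \cite{CMR}
produces the Dedekind zeta function of an imaginary quadratic field.
Consani and Marcolli \cite{CM} carried this formalism over to algebras
of positive characteristic, where the partition function becomes the
zeta function of Goss. For the ring $\F_q[\theta]$ this function
satisfies a Riemann hypothesis. By the work of Wan \cite{Wan},
Diaz-Vargas \cite{DV} and Sheats \cite{Sh}, for each exponent
$y\in\Z_p$ its zeros are simple, have distinct absolute values, and lie
on the ``real line'' $\K_\infty=\F_q((1/\theta))$.

\smallskip

Goss looked for the general statement behind this theorem. In
\cite{Go00} he conjectured, for the $L$-series of arithmetic origin,
that almost all zeros are determined by their absolute values, and
that the separable part of the field they generate is finite over
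$\K_\infty$. He then found that several trivial zeros coming from the
infinite primes can violate the first assertion \cite{Go01}. In
\cite{Go12} he proposed, in the form of questions, a new version for
the Artin $L$-series of Galois extensions of $\F_q(\theta)$ of degree
prime to $p$. The zeros should be unramified over $\K_\infty$, and for
an irreducible representation they should be determined by their
absolute values. On the positive side, B\"ockle \cite{Bo} treated the
zeta function of one supersingular base curve and found only finitely
many exceptional zeros. Kramer-Miller and Upton \cite{KMU} treated all
ordinary base curves, and showed that the absolute values of almost
all zeros are then dictated by the completion at infinity.

\smallskip

In this paper we show that the finiteness conjecture of \cite{Go00} is
false and that, for nonabelian extensions, the questions of
\cite{Go12} have a negative answer. This happens in every
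characteristic, for the ring $\F_q[\theta]$, at the place $\infty$ and
at the exponent $y=1$. Our examples have the same behavior at infinity
as $L$-series whose zeros at $y=1$ do satisfy the Riemann hypothesis.
The obstruction is therefore global, and it cannot be removed by
correcting the factors at the infinite primes.

\medskip

Section 2 introduces the partition functions of imaginary extensions
of $\F_q(\theta)$ and recalls the forms of the Riemann hypothesis under
discussion. In Section 3 we express these functions, at $y=1$, as
determinants of Carlitz logarithms (Theorem \ref{detformula}). This is
a variant of Taelman's class number formula \cite{Ta} and of its
deformation by Angl\`es and Tavares Ribeiro \cite{ATR}, in the spirit
of Anderson's log-algebraicity \cite{An96}. We prove it directly, in a
form from which Newton polygons can be read.

\smallskip

Section 4 deals with the partition function itself. For $p\geq5$ we
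present the function field of any supersingular elliptic curve over
$\F_p$ as an extension of $\F_p(\theta)$ of degree $p-1$ with a single,
rational, infinite place. Theorem \ref{elliptic} shows that its
Dedekind zeta function has infinitely many pairs of distinct zeros of
equal absolute value. For $p\equiv5,7\bmod8$ these lie off
$\K_\infty$.

\smallskip

Section 5 contains the main result, Theorem \ref{wild}. For each
$e\geq3$ and each large $q\equiv1\bmod e$ we write down an irreducible
Artin representation of dimension $e$, with image of order prime to
$p$, whose $L$-series has exactly $e-1$ zeros of valuation
\[
e^2(q^\mu+2)+\frac1{e-1}
\]
for every large $\mu$. These zeros are simple and ramified. If $p$
divides $e-1$, they generate an infinite separable extension of
$\K_\infty$. Theorem \ref{dihedral} shows that the Riemann hypothesis
already fails in dimension two, for every odd $q\geq7$.

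\smallskip

We do not decide the case of one-dimensional representations, nor that
of the zeta function of a non-ordinary base curve. These are discussed
in Section 6.

\medskip
\subsection{Notation}\hfill\medskip

\begin{itemize}
\item $\F_q$ is a finite field of characteristic $p$,
$\bA=\F_q[\theta]$ and $\K=\F_q(\theta)$.
\item $\K_\infty=\F_q((\pi))$, with $\pi=1/\theta$ and
$v_\infty(\pi)=1$. The field $\bC_\infty$ is the completion of an
algebraic closure of $\K_\infty$.
\item $S_\infty=\bC_\infty^*\times\Z_p$. For $a\in\bA$ monic and
$s=(x,y)\in S_\infty$, we set $\langle a\rangle=\pi^{\deg a}a$ and
$a^s=x^{\deg a}\langle a\rangle^y$. We write $X=x^{-1}$.
\item $e\geq2$ is a divisor of $q-1$, and $\varpi\in\bC_\infty$ is an
$e$-th root of $\pi$.
\item $v=e\,v_\infty$, so that $v(\varpi)=1$. A {\em circle} is the set
of $x\in\bC_\infty^*$ of a given valuation.
\item $z$ is a variable over $\bC_\infty$. It is never identified with
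$\varpi$.
\end{itemize}

\section{Partition functions of imaginary extensions}

\subsection{Time evolution and partition function}\hfill\medskip

We work with the following analog of an imaginary quadratic field.

\begin{defn}\label{imag}
A separable extension $\cF/\K$ of degree $e$ is {\em imaginary} if it
has a single place above $\infty$, and the completion there is
$\F_q((z))$ with $\theta=z^{-e}$. We denote by $\bB$ the integral
closure of $\bA$ in $\cF$, and regard it as a subring of $\F_q((z))$.
\end{defn}

The simplest example is $\cF=\F_q(u)$, with $\theta=u^e$ and $z=1/u$.

\smallskip

For a nonzero ideal $J\subset\bB$, let $NJ$ be the monic generator of
its norm in $\bA$. For nonzero $h\in\bB$, let $\chi_h(J)$ be the
determinant over $\F_q$ of multiplication by $h$ on $\bB/J$. This is
the $(q-1)$-st power residue symbol of $h$. We set
\begin{equation}\label{Lh}
L(h;s)=\sum_{J\subset\bB}\chi_h(J)\,(NJ)^{-s},\qquad
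Z_h(X)=L(h;(X^{-1},1)).
\end{equation}
Thus $\zeta_\cF(s)=L(1;s)$ is the Dedekind zeta function of $\cF$.

\smallskip

In the language of \cite{CM}, \S4.3, consider on the space spanned by
the ideals of $\bB$ the time evolution implemented by
$U(s)\epsilon_J=(NJ)^s\epsilon_J$. Its partition function is
$\Tr\,U(s)^{-1}=\zeta_\cF(s)$, and $L(h;s)/\zeta_\cF(s)$ is the value of
the Gibbs functional on the diagonal observable $\chi_h$. Only the
series \eqref{Lh} enter the proofs.

\medskip
\subsection{The Riemann hypothesis in positive characteristic}
\hfill\medskip

Let $L(x,y)$ be a Dedekind zeta function or an Artin $L$-series over
$\K$. For fixed $y$ it is an entire function of $x^{-1}$
(\cite{Goss}, \S8). Consider the following properties of its zeros.

\begin{enumerate}
\item[(RH1)] All but finitely many circles contain at most one zero.
\item[(RH2)] All but finitely many zeros are unramified over
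$\K_\infty$.
\item[(RH3)] The maximal separable extension of $\K_\infty$ in the
field generated by the zeros is finite.
\end{enumerate}

Properties (RH1) and (RH3) are Conjectures 5 and 4 of \cite{Go00}. In
\cite{Go12}, \S4.3, Goss asks whether (RH2) holds for Galois extensions
of degree prime to $p$, and whether (RH1) holds for their irreducible
representations. We have stated the weakest versions: finitely many
exceptions are allowed, and multiplicities are not counted in (RH1).

\smallskip

We count zeros in the usual way. The number of zeros of an entire
series $\sum S_dX^d$ on a circle, with multiplicity, is the difference
between the largest and the smallest $d$ for which $|S_dX^d|$ is
maximal there.

\section{A determinant formula}

In this section $\cF$ is imaginary, and $h\in\bB$ has an expansion
$h(z)=z^{-D}(1+O(z))$ with $D$ divisible by $e$. We fix an integer
$n\geq0$ such that
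\begin{equation}\label{T}
T:=(q-1)(n+1)+e-D>0 .
\end{equation}

\medskip
\subsection{The trace formula}\hfill\medskip

Let $I$ be the set of integers that are not the order in $z$ of an
element of $\bB$. It consists of the positive integers and finitely
many negative ones. For any $\F_q$-algebra $R$ one has
\[
R((z))=(R\otimes\bB)\oplus\prod_{k\in I}Rz^k ,
\]
and we write $[f]$ for the projection of $f$ on the second summand.
For a $\bC_\infty[X]$-algebra $R$ and $U\in R((z))$, put
\[
\cD U=(1-\pi z^{-e})\,U(z)-X\,h(z)\,U(z^q).
\]
Let $\cV$ be the Banach space of series $\sum_{k\in I}U_kz^k$ over
$\bC_\infty$ with $v(U_k)+k/2\to\infty$, endowed with the Gauss norm at
$|z|=|\varpi|^{1/2}$.

\smallskip

The description of such $L$-series as Fredholm determinants goes back
to \cite{TW} and \cite{An00}. We use the following case of \cite{Ta},
Theorem 3. Let ${\rm Fr}$ be the $q$-th power map, extended linearly
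over $\F_q[[\pi]]$, and let $F\in\pi\bB[[\pi]]$. Then
\begin{equation}\label{trace}
\prod_{\wp}\det(1-F\,{\rm Fr}\mid\bB/\wp)^{-1}
=\det\bigl(1-F\,{\rm Fr}\mid\F_q((z))/\bB\bigr).
\end{equation}
Here $\wp$ runs over the maximal ideals of $\bB$, and the right hand
side is the $\pi$-adic limit of the determinants on the finite
quotients $\F_q((z))/(\bB+z^k\F_q[[z]])$.

\begin{lem}\label{order}
The series $Z_h$ is entire. Let $X_0\in\bC_\infty$ and
$R=\bC_\infty[X]/(X-X_0)^N$. For $N$ large, the order of $Z_h$ at $X_0$
is the dimension over $\bC_\infty$ of
\[
\{U\in\cV\otimes R\ :\ [\cD U]=0\}.
\]
\end{lem}

\begin{proof}
Define operators on $\cV$ by $PU=[z^{-e}U]$ and $QU=[h\,U(z^q)]$.
Elements of $\bB$ have coefficients in $\F_q$, so the projection does
not increase the norm. Hence $Q$ is bounded and $\|\pi P\|<1$. Put
$M=(1-\pi P)^{-1}Q$. Since $z^{-e}\bB\subset\bB$, we have
\[
Mz^k=\sum_{l\geq0}\pi^l\,[h\,z^{qk-el}].
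\]
The monomial $z^j$ can occur in $[hz^{qk-el}]$ only if
$qk-el-D\leq\max(j,0)$. The matrix of $M$ therefore satisfies
\[
v(M_{jk})\geq\max\bigl(0,\,qk-D-\max(j,0)\bigr)
\geq\tfrac14\bigl(qk-D-\max(j,0)\bigr).
\]
As $q\geq3$, it follows that $v(M_{jk})+(j-k)/2\to\infty$ when
$j+k\to\infty$. Thus $M$ is completely continuous, and $\det(1-XM)$ is
entire.

Now apply \eqref{trace} to $F=Xh(1-\pi z^{-e})^{-1}$ with $X=\pi^a$,
$a\geq1$. The right hand side is $\det(1-XM)$. The determinant at $\wp$
is one minus the norm of $F$, that is,
\[
1-X^{\deg\wp}\chi_h(\wp)\langle N\wp\rangle^{-1}.
\]
So $Z_h(X)$ and $\det(1-XM)$ are elements of $\F_q[[\pi,X]]$ that agree
at $X=\pi^a$ for all $a\geq1$. They are therefore equal.

By Riesz theory (\cite{Se}, \S7), $\cV$ is the direct sum of an
$M$-stable space on which $1-X_0M$ is invertible, and of a finite
dimensional $M$-stable space that accounts for the zero at $X_0$. The
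Smith normal form shows that, for $N$ large, the order of this zero is
the dimension of the kernel of $1-XM$ on $\cV\otimes R$. Finally,
$(1-\pi P)(1-XM)U=[\cD U]$.
\end{proof}

\medskip
\subsection{Carlitz logarithms}\hfill\medskip

\begin{defn}\label{basic}
For a $\bC_\infty[X]$-algebra $R$, let $\cP(R)$ be the module of pairs
$(U_0,a)$, with $U_0\in\bigoplus_{k\in I,\,k\leq n}Rz^k$ and
$a\in R\otimes\bB$, such that
\[
\cD U_0+a\in z^{n+1-e}R[[z]].
\]
Series $f_1,\ldots,f_e\in\F_q[\pi,X]\otimes\F_q((z))$ form a {\em basic
system} if they are the values of $\cD U_0+a$ on $e$ pairs that form a
basis of $\cP(R)$ for every $R$.
\end{defn}

We exhibit a basic system in each application. Put
\[
G(z)=\prod_{i\geq0}z^{Dq^i}h(z^{q^i})\in1+z\F_q[[z]],\qquad
b_m=\varpi^{-D\frac{q^m-1}{q-1}}\prod_{i=1}^m(1-\pi^{1-q^i})^{-1},
\]
and $\Lambda_k(X)=\sum_{m\geq0}b_m\varpi^{kq^m}X^m$. For $D=0$ this is a
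deformed Carlitz logarithm of $\varpi^k$. With $\kappa=(eq-D)/(q-1)$,
one has
\begin{equation}\label{valb}
v(b_m\varpi^{kq^m})=(k+\kappa)q^m-em-\kappa .
\end{equation}
For $k\geq n+1-e$ we have $k+\kappa\geq T/(q-1)>0$, so that $\Lambda_k$
is entire.

\begin{thm}\label{detformula}
Let $f_1,\ldots,f_e$ be a basic system, and write
$f_i/G=\sum_kc_{ik}z^k$. Then $Z_h(X)=\Delta(X)/\Delta(0)$, where
\[
\Delta(X)=\det\Bigl(\sum_{k\equiv r\bmod e}c_{ik}\,\Lambda_k(X)
\Bigr)_{1\leq i,r\leq e}.
\]
\end{thm}

\begin{proof}
Let $R$ be as in Lemma \ref{order}. We first solve $[\cD U]=0$ in
formal series. If $U'$ has order $k\geq n+1$, then $z^ehU'(z^q)$ has
order at least $k+T$. Hence $\cD$ is a bijection from $z^{n+1}R[[z]]$
to $z^{n+1-e}R[[z]]$. Write $U=U_0+U'$, where $U_0$ collects the
exponents $k\leq n$. The equation $\cD U+a=0$, with $a\in R\otimes\bB$,
says that $(U_0,a)\in\cP(R)$ and that $\cD U'=-f$, where
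$f=\cD U_0+a$. Formal solutions thus correspond bijectively to
vectors $(\xi_i)\in R^e$, through $f=\sum\xi_if_i$.

Next we decide when $U$ belongs to $\cV\otimes R$. Iterating
$\cD U'=-f$ gives $U'=z^e\Phi/(\pi-z^e)$, where
\[
\Phi(z)=\sum_{m\geq0}X^m\,
\frac{h(z)h(z^q)\cdots h(z^{q^{m-1}})}
{(1-\pi z^{-eq})\cdots(1-\pi z^{-eq^m})}\,f(z^{q^m}).
\]
The $m$-th summand is the product of
\[
(-X/\pi)^m\,z^{\,n+1-e+T(q^m-1)/(q-1)}\,
\prod_{i=1}^m(1-z^{eq^i}/\pi)^{-1}
\]
and of a power series whose coefficients are bounded independently of
$m$. So $z^e\Phi$ converges on the closed disc $|z|\leq|\varpi|^{1/2}$.
The series $U'$ converges there if and only if $\Phi(\zeta\varpi)=0$
for all $e$-th roots of unity $\zeta$. Since $\zeta^q=\zeta$ and
$\zeta^D=1$, we have
\[
\Phi(\zeta\varpi)=G(\zeta\varpi)\sum_mb_mX^m\,(f/G)(\zeta\varpi^{q^m})
=G(\zeta\varpi)\sum_{i,k}\xi_i\,c_{ik}\,\zeta^k\Lambda_k(X).
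\]
The matrix $(\zeta^r)$ is invertible. Hence the space of Lemma
\ref{order} is isomorphic to the kernel on $R^e$ of the matrix that
defines $\Delta$.

Letting $N$ grow, we see that $\Delta$ and $Z_h$ have the same order at
every $X_0$. Two entire functions over $\bC_\infty$ with this property
are proportional, and $Z_h(0)=1$.
\end{proof}

\medskip
\subsection{Terms and weights}\hfill\medskip

We expand $\Delta$ by multilinearity. A {\em term} is given by
choosing, in each row $i$, a monomial $\pi^{l_i}X^{\eta_i}z^{k_i}$ of
$f_i/G$ and a {\em level} $m_i\geq0$, in such a way that the $k_i$ are
pairwise incongruent modulo $e$. Its value is
\[
\prod_i\pi^{l_i}\,b_{m_i}\,\varpi^{k_iq^{m_i}}X^{m_i+\eta_i},
\]
multiplied by the coefficients in $\F_q$ of the chosen monomials and by
the sign of the permutation $i\mapsto k_i\bmod e$. By \eqref{valb} the
terms tend to zero on every circle, and their sum is $\Delta$.

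\smallskip

Given an integer $\mu$, define the {\em weight} $w$ and the {\em
position} $j$ of a term by
\[
w=\sum_i(k_i+\kappa)\,q^{m_i-\mu},\qquad
j=\sum_i(m_i+\eta_i)-e\mu .
\]
The term has degree $e\mu+j$ in $X$. It follows from \eqref{valb} that,
on the circle $v(x)=\sigma q^\mu+\tau-e$, its valuation is
\begin{equation}\label{valterm}
q^\mu(w-\sigma j)+e\sum_i(l_i+\eta_i)-\tau j+C,
\end{equation}
where $C$ is the same for all terms.

\medskip
\subsection{The local model}\hfill\medskip

The following case serves as a point of comparison for all our
examples.

\begin{prop}\label{model}
Let $\cF=\F_q(u)$ with $\theta=u^e$, and let $h=u^D$, where
$0\leq D\leq q-1$ and $e\mid D$. The zeros of $Z_h$ are simple, have
distinct absolute values, and lie in $\K_\infty$.
\end{prop}

\begin{proof}
Take $n=0$. Then $1,u,\ldots,u^{e-1}$ is a basic system and $G=1$, so
$\Delta=\pm\Lambda_{1-e}\cdots\Lambda_0$. By \eqref{valb}, the slopes of
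the Newton polygons of the factors are
\[
\bigl(T+i(q-1)\bigr)q^m-e,\qquad0\leq i<e,\quad m\geq0 .
\]
These are distinct, because $T\geq e$ implies $T+(e-1)(q-1)<qT$. Since
$Z_h$ has coefficients in $\K_\infty$, the result follows.
\end{proof}

\section{Dedekind zeta functions of supersingular curves}

In this section $q=p\geq5$ and $e=p-1$. Let $E$ be a supersingular
elliptic curve over $\F_p$, with function field $\cF$, and let $\bB$ be
the ring of functions regular away from the origin. An element of $\bB$
of the form $\theta=z^{-e}$, with $z$ a uniformizer of the completion at
the origin, makes $\cF$ an imaginary extension of $\K$. We normalize the
invariant differential so that
\[
\omega=d(\omega_1z+\cdots+\omega_{e-1}z^{e-1})+O(z^{e-1})\,dz,
\qquad\omega_1=1,
\]
and we impose the conditions
\begin{equation}\label{cond}
\sum_{k=1}^{e-1}\omega_k\,\omega_{e-k}=0,\qquad\omega_{e-1}\neq0 .
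\end{equation}

\begin{lem}\label{exist}
Every $E$ admits a function $\theta$ satisfying \eqref{cond}.
\end{lem}

\begin{proof}
Choose a uniformizer $t$ with $\omega=(1+O(t^{e-1}))\,dt$, and define
$t_1$ by $t=t_1+2t_1^{e/2}-2t_1^{e-1}$. By Riemann--Roch there is
$\theta\in\bB$ with $\theta=t_1^{-e}+O(t_1^{-1})$. Then $\theta=z^{-e}$
with $z=t_1+O(t_1^e)$. The nonzero $\omega_k$ are $\omega_1=1$,
$\omega_{e/2}=2$ and $\omega_{e-1}=-2$, so \eqref{cond} holds.
\end{proof}

For instance, take $\beta^2=\alpha^3+1$ over $\F_5$ and
$\theta=\alpha^2+\beta$. With $t=\alpha/\beta$ one finds
$z=t+t^2+O(t^6)$ and $(\omega_1,\omega_2,\omega_3)=(1,-1,2)$, which
satisfies \eqref{cond}.

\begin{thm}\label{elliptic}
Assume \eqref{cond}. For every large $\mu$, the function
$\zeta_\cF(x,1)$ has exactly two zeros with
$v_\infty(x)=(2p-1)p^{\mu-1}-1$. Up to factors that are $1$-units, they
are
\[
x=\pm\sqrt{-2}\;\pi^{(2p-1)p^{\mu-1}-1}.
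\]
In particular {\rm(RH1)} fails. If $p\equiv5,7\bmod8$, infinitely many
zeros lie outside $\K_\infty$.
\end{thm}

\begin{proof}
We have $h=G=1$, $D=0$, $\kappa=q=e+1$ and $I=\{-1,1,2,\ldots\}$. Take
$n=0$.

Put $\psi=[z^{-p}]=\sum\psi_kz^k$. The coefficient $\psi_{-1}$ gives the
action of Frobenius on $H^1(E,\mathcal O)$, so it vanishes. The
function $z^{-p}-\psi\in\bB$ is not a $p$-th power, because $\bB$ has no
element with a simple pole. Its differential $-d\psi$ is thus nonzero,
and it is regular everywhere. Hence $\psi_1\neq0$, and
$\psi_k=\psi_1\omega_k$ for $1\leq k<e$.

For $2\leq i<e$ there is a unique $a_i=z^{-i}+c_iz^{-1}+O(z)$ in $\bB$.
The residue theorem for $a_i\omega$ gives $c_i=-i\omega_i$. Since
$\cD z^{-1}=z^{-1}-(\pi+X)z^{-p}$, a basic system is
\[
1,\quad a_2,\ \ldots,\ a_{e-1},\quad z^{-1}-(\pi+X)\psi .
\]
Only the last row involves $X$. We write $\eta\in\{0,1\}$ for its
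exponent.

Put $\delta=e/q$, $\sigma=2e-\delta=(2e+1)\delta$ and $\tau=0$. For a
row of a term, write $\gamma=k+q$, $\nu=m-\mu$ and
$g_\gamma(\nu)=\gamma q^\nu-\sigma\nu$. Then
$w-\sigma j=\sum g_\gamma(\nu)-\sigma\eta$, the sum being over the rows.
The function $g_\gamma$ is convex in $\nu$ and increases with $\gamma$,
and
\begin{equation}\label{moves}
g_\gamma(1)-g_\gamma(0)=\delta+e(\gamma-2),\qquad
g_\gamma(-1)-g_\gamma(0)=(2e+1-\gamma)\delta .
\end{equation}

The first row has $k=0$ and $\gamma=e+1$. The other rows have
$\gamma=\gamma_0+et$ with $t\geq0$, where $\gamma_0$ runs once through
$2,\ldots,e$. When $\gamma\leq2e$, which covers the first row and all
rows with $t\leq1$, the minimum of $g_\gamma$ is $g_\gamma(0)=\gamma$.
When $t=2$ the minimum is at $\nu=-1$. Thus for $t\geq2$ and all $\nu$,
\[
g_\gamma(\nu)\geq\frac{\gamma_0+2e}{q}+\sigma\geq\gamma_0+e+2\delta .
\]

Let $W=2+3+\cdots+(e+1)$, and call $w-\sigma j-(W+e-\sigma)$ the excess
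of a term. We list the terms of excess less than $2\delta$.

If $\eta=0$, the excess is at least $\sigma-e\geq2\delta$. So $\eta=1$,
and the last row has $k\geq1$, that is, $t\geq1$. The bounds above force
$t=1$ in this row and $t=0$ in the others. Thus the last row uses
$\psi_kz^k$ with $1\leq k\leq e-1$, and each $a_i$ uses $z^{-i}$ or
$c_iz^{-1}$. The residues modulo $e$ must be distinct. If $k=e-1$, every
$a_i$ uses $z^{-i}$. If $k<e-1$, then $a_{e-k}$ uses $c_{e-k}z^{-1}$
instead, which changes the permutation by a transposition. In both
cases the coefficient is, up to a sign independent of $k$,
\[
r_k=\psi_1\,(e-k)\,\omega_k\,\omega_{e-k}.
\]
The sum of the exponents of $z$ does not depend on $k$. Pairing $k$
with $e-k$ and using \eqref{cond}, we get $\sum_kr_k=0$. Moreover
$r_1=-2r_{e-1}\neq0$.

By \eqref{moves}, there are three possibilities for the levels.

\begin{enumerate}
\item All rows have $\nu=0$. These terms have excess $0$ and $j=1$.
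They differ only by the factors $r_k$, so their sum is zero.
\item A row with $\gamma=2e$ has $\nu=-1$, and the others have $\nu=0$.
This requires $k=e-1$. The excess is $\delta$, $j=0$, and the
coefficient is $r_{e-1}$.
\item A row with $\gamma=2$ has $\nu=1$, and the others have $\nu=0$.
Such a row exists exactly when $k\neq1$. The excess is $\delta$, $j=2$,
and the coefficients add up to $-r_1$.
\end{enumerate}

By \eqref{valterm}, for $\mu$ large the contributions (2) and (3) have
the same size on the circle $v(x)=\sigma q^\mu-e$, and dominate all that
remains after (1) is removed. Hence $\Delta$ has exactly two zeros on
this circle.

The quotient $b_m/b_{m-1}$ is $-\pi^{q^m-1}$ times a $1$-unit. Up to a
common factor and to $1$-units, the two contributions are therefore
\[
-r_{e-1}\,\pi^{1-2eq^{\mu-1}}\,x
\qquad\text{and}\qquad
r_1\,\pi^{2q^\mu-1}\,x^{-1}.
\]
This gives the stated zeros. Finally, $-2$ is not a square in $\F_p$
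when $p\equiv5,7\bmod8$.
\end{proof}

The fields $\cF$ and $\F_p(\theta^{1/e})$ have the same completion at
infinity. By Proposition \ref{model}, the Dedekind zeta function of the
second satisfies (RH1) at $y=1$.

\section{Artin $L$-series with ramified zeros}

From now on $\cF=\F_q(u)$, with $\theta=u^e$ and $z=1/u$. The projection
$[f]$ keeps the positive powers of $z$.

\medskip
\subsection{Induced representations}\hfill\medskip

By Kummer theory, $\chi_h$ is the character of the absolute Galois
group of $\cF$ given by its action on $h^{1/(q-1)}$. Let $\rho_h$ be the
induced representation over $\K$. It has dimension $e$, and its
$L$-series differs from $L(h;s)$ by finitely many Euler factors. The
two series therefore have the same zeros, with finitely many
exceptions.

\begin{lem}\label{induced}
Let $h\in\F_q[u]$ be monic of degree $D$ divisible by $e$. Assume that
its order at $u=0$ is congruent to $-1$ modulo $e$. Then $\rho_h$ is
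absolutely irreducible and its image has order prime to $p$. On the
decomposition group at $\infty$ it is isomorphic to $\rho_{u^D}$, and it
is a sum of $e$ tame characters that are distinct on inertia.
\end{lem}

\begin{proof}
The conjugates of $\chi_h$ are the $\chi_{h(\zeta u)}$ with $\zeta^e=1$.
So the order of the image divides $e(q-1)^e$. The function
$h(\zeta u)/h(u)$ takes the value $\zeta^{-1}$ at $u=0$, hence it is not
a $(q-1)$-st power unless $\zeta=1$. The conjugates are thus distinct,
and Mackey's criterion applies.

At infinity $h/u^D$ is a $1$-unit, hence a $(q-1)$-st power. Also
$u^D\in\K$. So the local representation is the twist by a tame
character of the regular representation of the totally ramified cyclic
extension $\K_\infty(u)/\K_\infty$.
\end{proof}

\begin{remk}
Since $\rho_{u^D}$ depends only on $D$ modulo $q-1$, Proposition
\ref{model} applies to it. Moreover, as the characters of inertia are
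distinct, the factors at infinity that produce trivial zeros have
degree at most one. The construction of \cite{Go01} needs several
trivial zeros at the same exponent, which these factors cannot provide.
\end{remk}

\medskip
\subsection{Dimension two}\hfill\medskip

\begin{thm}\label{dihedral}
Let $q\geq7$ be odd, $e=2$ and $h=u^{q+1}+u^{q-2}$. For every large
$\mu$, the $L$-series of the irreducible representation $\rho_h$ has at
$y=1$ exactly two zeros with
\[
v_\infty(x)=\frac{(q-1)(q+6)}4\,q^{\mu-1}-1,
\]
and they are distinct. Thus {\rm(RH1)} fails, and {\rm(RH2)} fails if
$q\equiv3\bmod4$.
\end{thm}

\begin{proof}
Lemma \ref{induced} applies. Take $n=1$, and note that $\kappa=1$. Since
\[
\cD z=z-(\pi+X)z^{-1}-Xz^2,
\]
a basic system is $f_1=1$, $f_2=z-Xz^2$. The series $1/G=1-z^3+\cdots$
involves only powers of $z^3$.

Write $\eta=\eta_2$, $\gamma_i=k_i+1$ and $\nu_i=m_i-\mu$. Then
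$w=\gamma_1q^{\nu_1}+\gamma_2q^{\nu_2}$ and $j=\nu_1+\nu_2+\eta$. If
$\eta=0$, then $(\gamma_1,\gamma_2)\geq(1,2)$ componentwise. If
$\eta=1$, the parities of $k_1$ and $k_2$ differ only when
$(\gamma_1,\gamma_2)\geq(1,6)$ or $(\gamma_1,\gamma_2)\geq(4,3)$, and the
pair $(1,6)$ does occur.

The terms with $\eta=1$ and a given common level $m_1=m_2$ add up to
zero. Indeed, their sum is a determinant with proportional rows, formed
from the even and odd parts of $1/G$ and of $z^2/G$ at one point. We
discard these terms.

Put $w_0=1+6/q$, $\sigma=(q-1)(q+6)/(2q)$ and $\tau=0$. Then
$w_0+1<\sigma<q$. We compare the weight of each remaining term with
$w_0+\sigma j$.

For $j<0$ we have $w>0>w_0+\sigma j+1$.

For $j=0$, the term with $\eta=1$, $\gamma=(1,6)$ and $\nu=(0,-1)$ has
weight $w_0$. All others have weight at least $1+12/q$.

For $j=1$, the weight is at least $q+2$ if $\eta=0$. If $\eta=1$, then
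$\nu_1=-\nu_2\neq0$, so the weight is at least $q+6/q$. Both bounds
exceed $w_0+\sigma=(q+7+6/q)/2$ by at least $3/q$.

For $j=2$, the term with $\eta=1$, $\gamma=(1,6)$ and $\nu=(1,0)$ has
weight $q+6=w_0+2\sigma$. All others have weight at least $q+12$.

For $j\geq3$, some $\nu_i$ is at least $\lceil j/2\rceil$. Hence
$w\geq q(j+1)>w_0+\sigma j+1$.

By \eqref{valterm}, for $\mu$ large exactly two terms dominate on the
circle $v(x)=\sigma q^\mu-2$, and their degrees differ by two. There are
thus two zeros on this circle, and they are distinct because $p$ is
odd. If $q\equiv3\bmod4$, then $v_\infty(x)$ is not an integer.
\end{proof}

\medskip
\subsection{Wild ramification}\hfill\medskip

We now let $e\geq3$, with $q\equiv1\bmod e$ and $q>2e^4$. Put
$\ell=e^2(e-1)$ and
\begin{equation}\label{hwild}
h=u^{(q-1)(2\ell+e+1)}+\sum_{t=1}^e u^{(q-1)t-3\ell-1}.
\end{equation}
By Lemma \ref{induced}, the representation $\rho_h$ is irreducible, with
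image of order prime to $p$. At infinity it agrees with the
representation $\rho_1$ that defines $\zeta_\cF$.

\begin{thm}\label{wild}
For every large $\mu$, the $L$-series of $\rho_h$ has at $y=1$ exactly
$e-1$ zeros with
\begin{equation}\label{slope}
v_\infty(x)=e^2(q^\mu+2)+\frac1{e-1}.
\end{equation}
They are simple, and each generates a separable, totally ramified
extension of $\K_\infty$ of degree $e-1$. Thus {\rm(RH1)} and {\rm(RH2)}
fail. If $p$ divides $e-1$, these zeros generate an infinite separable
extension of $\K_\infty$, and {\rm(RH3)} fails as well.
\end{thm}

\begin{proof}
We first find a basic system. Take $n=2\ell+e$ and put
$\varepsilon=e/(q-1)$. Then $D=(q-1)(n+1)$, $T=e$ and
$\kappa=\varepsilon-2\ell-1$. For $1\leq k\leq n$, the bound on $q$ gives
\begin{equation}\label{hzk}
[h\,z^{qk}]=\sum_{t=1}^{\min(k,e)}z^{(q-1)(k-t)+k+3\ell+1}.
\end{equation}
All these exponents exceed $n$. So $U_0=\sum_{k=1}^nU_kz^k$ belongs to a
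pair in $\cP(R)$ if and only if $U_k=\pi U_{k+e}$ for
$1\leq k\leq2\ell$, and it then determines $a$. Taking
$U_0=\sum_{l=0}^{2\ell/e}\pi^lz^{2\ell+i-le}$, we obtain the basic system
\[
f_i=z^{2\ell+i}-X\sum_{l=0}^{2\ell/e}\pi^l\,[h\,z^{q(2\ell+i-le)}],
\qquad1\leq i\leq e .
\]
From \eqref{hwild} we also have $1/G=1+O(z^{q(2\ell+1)+\ell})$.

\smallskip

For a term, write $\gamma_i=(k_i+\kappa)q^{-\eta_i}$ and
$\nu_i=m_i+\eta_i-\mu$. Then
\[
w=\sum_i\gamma_iq^{\nu_i},\qquad j=\sum_i\nu_i .
\]
We expand $f_i/G$ as $f_i+f_i(1/G-1)$, and distinguish three types of
monomials in row $i$.

\begin{enumerate}
\item[(A)] The monomial $z^{2\ell+i}$. Here $k_i\equiv i\bmod e$ and
$\gamma_i=i-1+\varepsilon$.
\item[(B)] The other monomials of $f_i$. By \eqref{hzk} they have
$k_i\equiv i+1\bmod e$. The {\em leading} one is
$\pi^{2\ell/e}Xz^{3\ell+1+i}$, with $\gamma_i=(\ell+i+\varepsilon)/q$.
The rest have an exponent larger by at least $q-1$, so $\gamma_i>1$.
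\item[(C)] The monomials of $f_i(1/G-1)$. Here $\gamma_i>2\ell$.
\end{enumerate}

The $k_i$ are distinct modulo $e$. Hence a term with no row of type (C)
has all its rows of type (A), or all its rows of type (B).

\smallskip

Put $\sigma=e^3$ and $w_1=e(e+1)/2+e\varepsilon$, so that $w_1<e^2$. Call
\[
\mathcal E=w-w_1-\sigma(j-1)
\]
the excess of a term. We single out three terms.

\begin{itemize}
\item $t_A$ has all rows of type (A) and $\nu=(1,0,\ldots,0)$. Here
$j=1$, $w=w_1$ and $\mathcal E=0$.
\item $t_B$ has all rows leading of type (B) and $\nu=(1,\ldots,1)$.
Here $j=e$, $w=e\ell+w_1$ and $\mathcal E=0$.
\item $t'$ has all rows leading of type (B) and $\nu=(1,\ldots,1,0)$.
Here $j=e-1$, and the excess is
$\mathcal E'=e^3-(\ell+e+\varepsilon)(1-1/q)$. It satisfies
$0<\mathcal E'<e^2-1$.
\end{itemize}

We claim that every other term has $\mathcal E\geq\mathcal E'+1/2$.

If $j\leq0$, then $\mathcal E>\sigma-w_1>e^2$. If
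$\nu_*=\max\nu_i\geq2$, then $j\leq e\nu_*$ and
$w\geq\varepsilon q^{\nu_*}>e^5\nu_*$. Therefore
\begin{equation}\label{far}
\mathcal E>(e^5-e^4)\nu_*>\max(e^2,j).
\end{equation}
So we may assume that all $\nu_i\leq1$ and that $1\leq j\leq e$. If a
row has $\nu_i=1$ and $\gamma_i\geq1$, then $w\geq q$ and
$\mathcal E>e^4$. We may thus also assume that every row with $\nu_i=1$
is either the first row, of type (A), or a leading row of type (B). In
the second case we call the row {\em raised}. A raised row contributes
$\ell+i+\varepsilon>\ell$ to $w$. We shall use the identity
\begin{equation}\label{ident}
j\ell-\sigma(j-1)=e^2(e-j).
\end{equation}

Suppose first that all rows with $\nu_i=1$ are raised. There are at
least $j$ of them, so $w>j\ell$. If $j\leq e-2$, then \eqref{ident}
gives $\mathcal E>e^2$. If $j=e$, the term is $t_B$. If $j=e-1$, exactly
one row is not raised, and it has $\nu_i=0$. Unless the term is $t'$,
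this row either has $i<e$, or has $i=e$ and $\gamma_e\geq1$. In both
cases the weight exceeds that of $t'$ by at least
$1-(\ell+e+\varepsilon)/q>1/2$.

Suppose next that the first row is of type (A) with $\nu_1=1$. If all
rows are of type (A), then no other row has $\nu_i=1$, and $j\geq1$
forces the term to be $t_A$. Otherwise some row is of type (C), with
$\nu_i\leq0$. If that row has $\nu_i=0$, it contributes more than
$2\ell$, and at least $j-1$ rows are raised. Then $w>(j+1)\ell$, and
$\mathcal E>\ell-w_1>e^2$. If it has $\nu_i<0$, at least $j$ rows are
raised, besides the first row and this one. Then $j\leq e-2$ and
$w>j\ell$, so again $\mathcal E>e^2$. This proves the claim.

\smallskip

Now take $\tau=en/(e-1)$. The circle $v(x)=\sigma q^\mu+\tau-e$ is the
circle \eqref{slope}. By \eqref{valterm}, the valuation there of a term
divided by $t_A$ is
\[
q^\mu\mathcal E+e\sum_i(l_i+\eta_i)-\tau(j-1).
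\]
For $t_B$ this equals $en-\tau(e-1)=0$. For the other terms we use the
claim, together with \eqref{far} when $j>e$. It follows that, for $\mu$
large, on this circle
\begin{equation}\label{sizes}
|t_A|=|t_B|>|t'|>|t''|\quad\text{for every other term }t'',
\end{equation}
and that $|t'/t_A|\to0$ as $\mu\to\infty$. The degrees of $t_A$ and
$t_B$ differ by $e-1$. So the circle carries exactly $e-1$ zeros,
counted with multiplicity.

To see that they are simple, consider $X\,d\Delta/dX-(e\mu+1)\Delta$. It
is obtained by multiplying each term by $j-1$. This removes $t_A$,
multiplies $t_B$ by $e-1$, and multiplies $t'$ by $e-2$. At least one of
$e-1$ and $e-2$ is nonzero in $\F_q$. By \eqref{sizes} the resulting
series has a single dominant term, so it does not vanish on the circle.

The zeros on the circle are therefore the roots of a separable
polynomial of degree $e-1$ over $\K_\infty$. Their valuation
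\eqref{slope} has denominator $e-1$. Hence each generates a separable,
totally ramified extension of that degree.

\smallskip

Finally, assume $p\mid e-1$, and choose a zero $x_\mu$ on each circle. At
$x_\mu$ the quotient $t_A/t_B$ tends to $-1$ as $\mu\to\infty$. This
quotient is $\pm x^{e-1}b_{\mu+1}/b_\mu$ times a power of $\varpi$, with a
sign independent of $\mu$. Moreover, $b_{\mu+1}/b_\mu$ is
$-(1-\pi^{q^{\mu+1}-1})^{-1}$ times a power of $\varpi$. Comparing
valuations with \eqref{slope}, we obtain
\[
\lim_{\mu\to\infty}\bigl(x_\mu\,\pi^{-e^2(q^\mu+2)}\bigr)^{e-1}=\pm\pi .
\]
The $x_\mu$ generate a separable extension of $\K_\infty$. If it were
finite, it would be locally compact, and so it would contain an
$(e-1)$-st root of $\pm\pi$. It would then contain $\pi^{1/p}$, which is
impossible.
\end{proof}

\begin{cor}\label{dedekind}
For every prime $p$ there are a power $q$ of $p$ and a Galois extension
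$\cF'/\F_q(\theta)$ of degree prime to $p$ such that the field generated
by the zeros of $\zeta_{\cF'}(x,1)$ contains an infinite, separable,
wildly ramified extension of $\K_\infty$.
\end{cor}

\begin{proof}
Take $e=p+1$, and let $q$ be a large even power of $p$. Let $\cF'$ be
obtained from $\cF$ by adjoining the $(q-1)$-st roots of the polynomials
$h(\zeta u)$, with $\zeta^e=1$ and $h$ as in \eqref{hwild}. It is Galois
over $\K$, of degree dividing $e(q-1)^e$. Up to finitely many Euler
factors, $\zeta_{\cF'}(x,1)$ is a product of series $Z_{h'}$, where the
$h'$ are monomials in the $h(\zeta u)$, and one of the factors is $Z_h$.
All factors are entire by Lemma \ref{order}. So almost all zeros of
$Z_h$ are zeros of $\zeta_{\cF'}(x,1)$, and Theorem \ref{wild} applies.
\end{proof}

\section{Questions and directions}

Our examples rest on two features. The determinant of Theorem
\ref{detformula} has $e\geq2$ rows, so that about $e$ zeros appear each
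time the valuation is multiplied by $q$. In addition, Frobenius vanishes
on a piece of coherent cohomology, through supersingularity in Section
4 and through the missing coefficients of $h$ in Section 5. The first
feature is absent for Dirichlet characters of $\F_q[\theta]$, and for the
zeta function of a base curve with a rational point at infinity, which
is the partition function of \cite{CM}. Our method gives no
counterexample in these cases, and (RH1) may well hold there for every
exponent.

We have worked at $y=1$ because Carlitz logarithms are available there.
It would be interesting to know how large the set of exponents is at
which the representations of Section 5 violate the Riemann hypothesis.

Finally, in Theorem \ref{wild} a tamely ramified extension of $\K$ gives
rise, through the zeros of an $L$-series, to an infinite wildly ramified
extension of $\K_\infty$. One may ask for its Galois group, and whether
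this group can be described in terms of the dual system introduced in
\cite{CM}, \S5.

\begin{thebibliography}{99}

\bibitem{An96} G.~Anderson, {\em Log-algebraicity of twisted $A$-harmonic
series and special values of $L$-series in characteristic $p$},
J. Number Theory 60 (1996), 165--209.

\bibitem{An00} G.~Anderson, {\em An elementary approach to $L$-functions
mod $p$}, J. Number Theory 80 (2000), 291--303.

\bibitem{ATR} B.~Angl\`es, F.~Tavares Ribeiro, {\em Arithmetic of
function field units}, Math. Ann. 367 (2017), 501--579.

\bibitem{Bo} G.~B\"ockle, {\em The distribution of the zeros of the Goss
zeta-function for $A=\F_2[x,y]/(y^2+y+x^3+x+1)$}, Math. Z. 275 (2013),
835--861.

\bibitem{BC} J.-B.~Bost, A.~Connes, {\em Hecke algebras, type III factors
and phase transitions with spontaneous symmetry breaking in number
theory}, Selecta Math. 1 (1995), 411--457.

\bibitem{CMR} A.~Connes, M.~Marcolli, N.~Ramachandran, {\em KMS states and
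complex multiplication}, Selecta Math. 11 (2005), 325--347.

\bibitem{CM} C.~Consani, M.~Marcolli, {\em Quantum statistical mechanics
over function fields}, J. Number Theory 123 (2007), 487--528.

\bibitem{DV} J.~Diaz-Vargas, {\em Riemann hypothesis for $\F_p[T]$},
J. Number Theory 59 (1996), 313--318.

\bibitem{Goss} D.~Goss, {\em Basic structures of function field
arithmetic}, Springer, 1996.

\bibitem{Go00} D.~Goss, {\em A Riemann hypothesis for characteristic $p$
$L$-functions}, J. Number Theory 82 (2000), 299--322.

\bibitem{Go01} D.~Goss, {\em The impact of the infinite primes on the
Riemann hypothesis for characteristic $p$ $L$-series},
arXiv:math/0105261.

\bibitem{Go12} D.~Goss, {\em A local field approach to the Riemann
hypothesis}, arXiv:1206.2040.

\bibitem{KMU} J.~Kramer-Miller, J.~Upton, {\em Zeros of the Goss zeta
function}, arXiv:2312.01264.

\bibitem{Se} J.-P.~Serre, {\em Endomorphismes compl\`etement continus des
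espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962), 69--85.

\bibitem{Sh} J.~Sheats, {\em The Riemann hypothesis for the Goss zeta
function for $\F_q[T]$}, J. Number Theory 71 (1998), 121--157.

\bibitem{Ta} L.~Taelman, {\em Special $L$-values of Drinfeld modules},
Ann. of Math. 175 (2012), 369--391.

\bibitem{TW} Y.~Taguchi, D.~Wan, {\em $L$-functions of $\varphi$-sheaves
and Drinfeld modules}, J. Amer. Math. Soc. 9 (1996), 755--781.

\bibitem{Wan} D.~Wan, {\em On the Riemann hypothesis for the
characteristic $p$ zeta function}, J. Number Theory 58 (1996), 196--212.

\end{thebibliography}

\end{document}
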